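\documentclass[reqno]{amsart}
\usepackage[top=1.1in,bottom=1in,left=1in,right=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\imu}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\na}{\nabla}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Instability of self-similar collapse]{Instability of self-similar collapse for the three dimensional Zakharov system}
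\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the supersonic self-similar collapse of the three dimensional Zakharov system, which takes place at the spatial scale $(T-t)^{2/3}$, is unstable in the energy space. The radial data whose rescaled ion density stays close in $L^2$ to a given non-zero bounded profile form a meagre set. So do the data for which it converges to any such profile. Both statements also hold in $H^{1+\ell}\times H^\ell$ for $\ell<1/6$. This is the opposite of the two dimensional situation, where stability in the energy space was recently established. The main tool is a normal form around the collapsing density. It shows that short acoustic waves solve a wave equation with the potential $2|u|^2$, which amplifies a pulse focusing at the singular point. A fixed point argument aims the pulse at the blow-up time of the perturbed solution, so that no spectral information on the profile is required.
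\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Collapse in the Zakharov system}

This article concerns the blow-up dynamics of the Zakharov system
\begin{equation}\label{eq:Zak}
\left\{\aligned
\imu\partial_tu+\Delta u&=nu,\\
\partial_t^2n-\Delta n&=\Delta|u|^2
\endaligned\right.
\end{equation}
on $\R^3$. It was proposed in \cite{Z72} to describe the collapse of Langmuir waves in a plasma. The complex function $u$ is the envelope of the electric field and the real function $n$ is the deviation of the ion density. In terms of $v=n-\imu|\na|^{-1}\partial_tn$, the second equation becomes
\begin{equation}\label{eq:v}
\partial_tv=\imu|\na|(v+|u|^2),\qquad n=\Re v.
\end{equation}
The flow conserves $\|u\|_{L^2}$ and the energy
\[
E=\int|\na u|^2+\tfrac12|v|^2+n|u|^2\dd x,
\]
and the energy space for $(u,v)$ is $H^1\times L^2$.

The classical picture of collapse \cite{BZS75,ZS81} is that, with $\tau=T-t$,
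\begin{equation}\label{eq:ansatz}
|u(t,x)|\approx\tau^{-1}P(x/\tau^{2/3}),\qquad n(t,x)\approx\tau^{-4/3}N_*(x/\tau^{2/3}).
\end{equation}
The core shrinks faster than the speed of sound, so the term $\Delta n$ drops out of the profile equations. With $D=y\cdot\na_y$ and a constant $c>0$, they read
\begin{equation}\label{eq:profile}
\Delta P=(c+N_*)P,\qquad \tfrac49(D+2)(D+\tfrac72)N_*=\Delta P^2 .
\end{equation}

Our aim is to decide whether the regime \eqref{eq:ansatz} is stable in the energy space. We show that it is not, for any bounded profile, and even within the class of radial solutions. We first describe what is known.

\medskip
\paragraph{\bf Well-posedness and blow-up}
Local well-posedness in the energy space goes back to Bourgain--Colliander \cite{BC96} and Ginibre--Tsutsumi--Velo \cite{GTV97}, see also Sanwal \cite{Sa22}. Radial scattering for small data and below the ground state is due to Guo--Nakanishi \cite{GN14} and Guo--Nakanishi--Wang \cite{GNW13}. Merle \cite{M96} showed that radial solutions of negative energy blow up in finite or infinite time, and Liu \cite{L26} recently obtained finite time blow-up. Self-similar blow-up solutions in dimension two were found by Glangetas--Merle \cite{GM94}. For dimension four we refer to Krieger--Schmid \cite{KS24}.

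In dimension three, Masselin \cite{Ma01} proved that \eqref{eq:profile} has infinitely many radial solutions. Very recently, Yin \cite{Y26} constructed smooth radial solutions of \eqref{eq:Zak} with an asymptotically self-similar core at the scale $\tau^{2/3}$.

\medskip
\paragraph{\bf The stability problem}
In the simulations of Landman--Papanicolaou--Sulem--Sulem--Wang \cite{LPSSW92}, a large class of initial data develops the asymptotics \eqref{eq:ansatz}. Cher--Czubak--Sulem \cite[Remark 2.3]{CCS19} list the dynamical stability of self-similar collapse as an open problem in dimensions two and three. In dimension two, Ghoul--Liu--Masmoudi \cite{GLM26} have now proved that the Glangetas--Merle solutions with small parameter are asymptotically stable in the energy space. In dimension three the question was left open in \cite[Remark 1.3]{Y26}, and we know of no earlier theorem in either direction.

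\subsection{Main results}

For $\ell\ge0$ we write
\[
\cH^\ell=H^{1+\ell}_{\rm rad}(\R^3)\times H^\ell_{\rm rad}(\R^3),
\]
so that $\cH^0$ is the radial energy space. For a solution with maximal existence time $T<\infty$ we set $\tau=T-t$ and
\begin{equation}\label{eq:ssvar}
s=-\log\tau,\qquad y=\tau^{-2/3}x,\qquad U(s,y)=\tau u(t,x),\qquad N(s,y)=\tau^{4/3}n(t,x).
\end{equation}
Every solution is rescaled with its own blow-up time.

\begin{definition}\label{Def}
A \emph{profile} is a non-zero, real-valued, radial function $N_*\in L^2\cap L^\infty$. A radial finite energy solution \emph{collapses self-similarly} if $T<\infty$ and $N(s)$ converges weakly in $L^2$ to some profile as $s\to\infty$.
\end{definition}

The smooth radial solutions of \eqref{eq:profile} with exponentially decaying $P\neq0$ satisfy $N_*=O(|y|^{-2})$, so they provide profiles. The definition asks nothing of $u$. It therefore allows for radiation and for several bound states in the cavity.

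Recall that a set is \emph{meagre} if it is a countable union of nowhere dense sets. In a Banach space, the complement of a meagre set is dense. Our first main result rules out orbital stability.

\begin{theorem}[Instability of self-similar collapse]\label{Thm-Inst}
Let $0\le\ell<1/6$ and $K_0>0$, and let $N_*$ be a profile. There exists $\eta>0$ such that the set of data in $\cH^\ell$ whose solutions satisfy
\begin{equation}\label{eq:close}
\|u(0)\|_{L^2}\le K_0,\qquad T<\infty,\qquad\limsup_{s\to\infty}\|N(s)-N_*\|_{L^2}\le\eta
\end{equation}
is meagre in $\cH^\ell$.
\end{theorem}

Stability cannot be restored by letting the profile depend on the data.

\begin{theorem}[Self-similar collapse is non-generic]\label{Thm-Gen}
Let $0\le\ell<1/6$. The set of all data in $\cH^\ell$ whose solutions collapse self-similarly is meagre in $\cH^\ell$.
\end{theorem}

\begin{remark}
\begin{enumerate}[leftmargin=*]
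\item No reference solution appears in these statements. They apply near every radial finite energy solution, however it was constructed. In particular, the stability theorem of \cite{GLM26} has no analogue for \eqref{eq:ansatz}.
\item If an open subset of $\cH^0$ leads to finite time blow-up (see \cite{L26} for negative energy), then its generic element blows up without collapsing self-similarly.\end{enumerate}
\end{remark}

Both theorems follow from a criterion which involves no profile. For $0<h\le1$, let $B_h=\{|y|<h\}$ and define the \emph{central intensity}
\[
I_h(s)=\frac1{h|B_h|}\int_s^{s+h}\int_{B_h}|U(s',y)|^2\dd y\dd s'.
\]

\begin{theorem}[Instability criterion]\label{Thm-Crit}
Let $\ell\ge0$, $a>(1+\ell)(1+2\ell)$ and $K_0>0$. There exists $h_0\in(0,1]$ such that, for every $h\in(0,h_0]$, the set of data in $\cH^\ell$ whose solutions satisfy
\[
\|u(0)\|_{L^2}\le K_0,\qquad T<\infty,\qquad\limsup_{s\to\infty}\|N(s)\|_{L^2}\le K_0,\qquad\liminf_{s\to\infty}I_h(s)>a
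\]
is meagre in $\cH^\ell$.
\end{theorem}

We will show that the intensity at the centre of a self-similar collapse is always at least $14/9$. This is the value of $(1+\ell)(1+2\ell)$ at $\ell=1/6$.

\begin{remark}
For a profile with $U\approx P$, the instability is obtained when $(1+\ell)(1+2\ell)<P(0)^2$. Stability under perturbations that are small in higher Sobolev norms remains open, so there is no conflict with \cite{LPSSW92}. We measure closeness to the profile in $L^2$, and we do not determine what the perturbed solutions do after they have left its neighbourhood.
\end{remark}

\paragraph{\bf Organization of the paper}
Section~\ref{Sec-Mot} explains the mechanism and the strategy. In Section~\ref{Sec-NF} we introduce the normal form and use it to gain one derivative for $u$ up to the blow-up time. Section~\ref{Sec-Pulse} treats the linear evolution of the perturbation, and Section~\ref{Sec-Multi} bounds the nonlinear errors. Theorem~\ref{Thm-Crit} is proved in Section~\ref{Sec-Amp}. Theorems~\ref{Thm-Inst} and~\ref{Thm-Gen} are deduced in Section~\ref{Sec-Prof}.

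\section{Motivation}\label{Sec-Mot}

\subsection{Heuristic derivation of the threshold}

The discussion in this subsection is formal and is not used in the proofs.

Perturb $n$ by a wave $m$ of very high frequency $\la$. The Schr\"odinger component responds by $\Delta^{-1}(mu)$, and this response changes $\Delta|u|^2$ by $2|u|^2m$. Near the centre of the collapse we thus expect
\[
\partial_t^2m-\Delta m=2P(0)^2\tau^{-2}m .
\]
Suppose that $m$ focuses at $(T,0)$. It travels freely until $\tau\approx\la^{-1}$. After that it has no time to leave, and it grows like $(\la\tau)^{-\beta}$, where $\beta(\beta+1)=2P(0)^2$. The growth continues until the core has shrunk to the wavelength, that is, until $\tau\approx\la^{-3/2}$. This time window exists only because the collapse is supersonic.

A pulse of size $\la^{-\ell}$ in $L^2$ therefore reaches the size $\la^{\beta/2-\ell}$, at a time when the profile has the size $\tau^{-1/3}=\la^{1/2}$. The pulse dominates if $\beta>1+2\ell$, which means $P(0)^2>(1+\ell)(1+2\ell)$.

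We claim no priority for this mechanism, which is the short wave limit of the modulational instability of Langmuir waves. As far as we recall, small scale instabilities of supersonic collapse and the role of the number $14/9$ were discussed formally by Malkin and collaborators in the 1980s. The same number occurs as a resonance in the Taylor expansion of solutions to \eqref{eq:profile}, see \cite{Ma01}. There is also an analogy with Christodoulou's instability theorem for naked singularities \cite{Ch99}, where rough incoming waves are amplified near the singular point.

\subsection{Key ideas of the proof}\

\medskip
{\bf (i) Normal form around the collapsing density.}
We take our main tool from the work of Herr--R\"ockner--Spitz--Zhang \cite{HRSZ} on the stochastic Zakharov system, which builds on \cite{S85,GN14}. There, only the Schr\"odinger equation is transformed. The new unknown is $u+\Omega_{\rm b}(v,u)$, where $\Omega_{\rm b}$ divides the high-low interaction by the resonance function. A large wave is then kept inside the linear problem and controlled by subdividing the time interval.

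We use both ideas, with the collapsing density as the large wave. Expanding the inverse resonance function $(|\xi|^2\pm|\xi|)^{-1}$ to second order turns $-\Delta(u+\Omega_{\rm b}(v,u))$ into the local expression
\[
\psi=-\Delta u+nu+\imu pu,\qquad p=(-\Delta)^{-1}\partial_tn .
\]
This variable solves a Schr\"odinger equation with the full potential $n$ and without loss of derivatives. Substituted into the wave equation, it produces the potential $2|u|^2$ exactly.

\medskip
{\bf (ii) Amplification without linearization.}
We never compare two solutions. Instead we follow the high frequency part of the perturbed solution itself, assuming that it blows up at the self-similar rate. Its growth is bounded from above and from below by the same ordinary differential equation $G''=2|u(t,0)|^2G$.

\medskip
{\bf (iii) Aiming the pulse.}
The pulse has to focus at the blow-up time, but it changes that time. If a whole ball of data blows up at the self-similar rate with uniform bounds, then the blow-up time is continuous on this ball. The intermediate value theorem then provides a correctly aimed pulse, and its amplification contradicts the uniform bounds.

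\section{Normal form reduction}\label{Sec-NF}

\subsection{Functional setting}

We use the following standard facts, see \cite{BC96,GTV97,Sa22}. For $\ell\ge0$, the system is locally well-posed in $\cH^\ell$ in both time directions, with continuous dependence on the data. The existence time is bounded from below in terms of the $\cH^0$ norm, and higher regularity persists on the maximal interval $[0,T)$. In particular, $T$ is lower semicontinuous, and the $\cH^0$ norm is unbounded if $T<\infty$. We call data and solutions \emph{smooth} if they belong to every $\cH^\ell$.

We write $\|\cdot\|_q=\|\cdot\|_{L^q(\R^3)}$ and $\Box=\partial_t^2-\Delta$. Besides Sobolev embeddings and interpolation, we need the inequalities
\begin{equation}\label{eq:Agmon}
\|f\|_\infty^2\lesssim\|f\|_{\dot H^1}\|f\|_{\dot H^2},\qquad|f(x)-f(0)|\lesssim|x|^{\frac12}\|f\|_{\dot H^2},\qquad|x|^2|f(x)|^2\lesssim\|f\|_2\|f\|_{\dot H^1},
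\end{equation}
the last one for radial $f$. For $k=2j\ge2$ we also use Moser's estimates
\begin{equation}\label{eq:Moser}
\begin{aligned}
\|fg\|_{\dot H^k}&\lesssim\|f\|_\infty\|g\|_{\dot H^k}+\|f\|_{\dot H^k}\|g\|_\infty,\\
\|[\Delta^j,f]g\|_2&\lesssim\|\na f\|_\infty\|g\|_{\dot H^{k-1}}+\|f\|_{\dot H^k}\|g\|_\infty .
\end{aligned}
\end{equation}

For $K\ge1$, let $\cT_K$ be the class of radial finite energy solutions with maximal existence time $T\le1$ and
\begin{equation}\label{eq:typeI}
\|u(t)\|_2+\tau^{\frac13}\|n(t)\|_2+\tau^{\frac23}\big(\|\na u(t)\|_2+\|v(t)\|_2\big)\le K,\qquad0\le t<T .
\end{equation}

\begin{lemma}\label{Lem-TK}
For every $K_0$ there is $K$ with the following property. If a radial solution satisfies $T<\infty$, $\|u(0)\|_2\le K_0$ and $\limsup_{s\to\infty}\|N(s)\|_2\le K_0$, then $(u,v)(t'+\cdot)\in\cT_K$ for all $t'<T$ close to $T$.
\end{lemma}

\begin{proof}
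Since $|\int n|u|^2\dd x|\lesssim\|n\|_2\|u\|_2^{1/2}\|\na u\|_2^{3/2}$, the conservation of energy gives
\[
\|\na u\|_2^2+\|v\|_2^2\le2|E|+C\|u\|_2^2\|n\|_2^4 .
\]
It remains to note that $|E|\le\tau^{-4/3}$ near $T$.
\end{proof}

Such a time translation does not change $U(s)$ or $N(s)$.

\subsection{The transformed system}

For a smooth solution we set
\[
H=-\Delta+n,\qquad p=-|\na|^{-1}\Im v,\qquad V=2|u|^2,\qquad\psi=Hu+\imu pu .
\]
The function $p$ is real-valued, and $\|p\|_{\dot H^{r+1}}\le\|v\|_{\dot H^r}$ for $r\ge0$.

\begin{lemma}[Normal form]\label{Lem-NF}
Every smooth solution satisfies
\begin{align}
(\imu\partial_t-H)\psi&=S:=(n+|u|^2)u+2\imu\na p\cdot\na u,\label{eq:psi}\\
\Box n&=Vn+2|\na u|^2-2\Re(\bar u\psi).\label{eq:n}
\end{align}
\end{lemma}

\begin{proof}
From \eqref{eq:v} we get $\Delta p=-\partial_tn$ and $\partial_tp=-(n+|u|^2)$. As $\imu\partial_tu=Hu$, we have
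\[
(\imu\partial_t-H)(Hu)=\imu(\partial_tn)u,\qquad(\imu\partial_t-H)(pu)=(\imu\partial_tp+\Delta p)u+2\na p\cdot\na u .
\]
Adding $\imu$ times the second identity to the first cancels $\partial_tn$ and gives \eqref{eq:psi}. For \eqref{eq:n}, insert $\Delta u=nu+\imu pu-\psi$ into $\Delta|u|^2=2|\na u|^2+2\Re(\bar u\Delta u)$.
\end{proof}

\subsection{Smoothing up to the blow-up time}

It is essential that the next bound does not involve higher norms of $v(0)$.

\begin{proposition}[Scale invariant $H^2$ bound]\label{Prop-H2}
Every smooth solution in $\cT_K$ satisfies
\begin{equation}\label{eq:H2}
\|u(t)\|_{\dot H^2}+\|\psi(t)\|_2\le C(K)\big(\tau^{-\frac43}+\|u(0)\|_{\dot H^2}\big),\qquad0\le t<T .
\end{equation}
\end{proposition}

\begin{proof}
In this proof, constants depend only on $K$. By \eqref{eq:Agmon} and \eqref{eq:typeI},
\[
\|\psi+\Delta u\|_2\le\|n\|_2\|u\|_\infty+\|p\|_6\|u\|_3\lesssim\tau^{-\frac23}\|u\|_{\dot H^2}^{1/2}+\tau^{-1}.
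\]
Hence $\tau^{-4/3}+\|u\|_{\dot H^2}$ and $\tau^{-4/3}+\|\psi\|_2$ are comparable. Fix $t<T$, and let $Z$ be the maximum of the latter quantity on $[0,t]$. On this interval,
\[
\|S\|_{4/3}\lesssim\|n\|_2\|u\|_4+\|u\|_4^3+\|v\|_2\|\na u\|_2^{1/4}\|u\|_{\dot H^2}^{3/4}\lesssim\tau^{-\frac56}Z^{\frac34}.
\]

For a small $c\in(0,1/2)$, define $\tau_0=T$ and $\tau_{i+1}=\tau_i-c\tau_i^{4/3}$, and let $J_i=[T-\tau_i,T-\tau_{i+1}]\cap[0,t]$. Then $\tau_{i+1}\ge\tau_i/2$ and $\tau_{i+1}^{-1/3}\ge\tau_i^{-1/3}+c/3$. Thus $O((T-t)^{-1/3})$ of the intervals $J_i$ are non-empty. H\"older's inequality gives
\[
\|nf\|_{L^{8/5}(J_i;L^{4/3})}\lesssim c^{\frac14}\|f\|_{L^{8/3}(J_i;L^4)} .
\]
For $c$ small, the potential can therefore be absorbed in the inhomogeneous Strichartz estimate for the admissible pair $(8/3,4)$. Consequently, the solution $f$ of $(\imu\partial_t-H)f=S$ which vanishes at the left endpoint of $J_i$ satisfies
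\[
\|f\|_{L^\infty(J_i;L^2)}\lesssim\|S\|_{L^{8/5}(J_i;L^{4/3})}\lesssim|J_i|^{\frac58}\tau_i^{-\frac56}Z^{\frac34}\lesssim Z^{\frac34}.
\]
The difference $\psi-f$ solves the homogeneous equation, so its $L^2$ norm is constant on $J_i$. Summing over $i$, we find
\[
Z\lesssim(T-t)^{-\frac43}+\|\psi(0)\|_2+(T-t)^{-\frac13}Z^{\frac34}.
\]
Young's inequality now yields \eqref{eq:H2}.
\end{proof}

\section{Incoming acoustic pulses}\label{Sec-Pulse}

\subsection{The perturbed data}

The following setting is used from here until the end of Subsection~\ref{Subsec-Amp}. We fix $K\ge1$, smooth radial data $(u_0,v_0)$, and numbers $\sigma>0$ and $0<\nu\le\min\{\sigma,1/4\}$. By Proposition~\ref{Prop-H2} and \eqref{eq:Agmon}, every smooth solution in $\cT_K$ with $u(0)=u_0$ satisfies
\begin{equation}\label{eq:low}
\|u\|_{\dot H^2}+\|\psi\|_2\lesssim\tau^{-\frac43},\qquad0\le V\le C_1\tau^{-2},
\end{equation}
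where $C_1\ge1$ depends only on $K$ and $u_0$. With $V_0(t)=V(t,0)$, we also have
\begin{equation}\label{eq:V}
|V-V_0|\lesssim\tau^{-2}|y|^{\frac12},\qquad V\lesssim\tau^{-2}|y|^{-2}.
\end{equation}
Next we fix $\delta>0$ and an even integer $k=2j$ such that
\begin{equation}\label{eq:par}
(C_1+4)\delta=\nu/8,\qquad k\delta\ge\sigma+C_1+2 .
\end{equation}
Let $\la$ be a large parameter, and set
\[
\mu=\la^{1-\delta},\qquad\ve=\la^{-\nu/4}.
\]
Implicit constants may depend on all the fixed quantities, but not on $\la$, $T$ or $t$.

Choose a real-valued $\chi\in C_c^\infty((\frac14,\frac12))$ with $\chi\ne0$. For $T\in[0,1]$ we define the radial Schwartz function $\phi_{\la,T}$ by
\begin{equation}\label{eq:pulse}
\widehat{\phi_{\la,T}}(\xi)=\la^{-\sigma-\frac32}\chi(|\xi|/\la)\,e^{-\imu|\xi|(T-1/\mu)}.
\end{equation}
It satisfies $\|\phi_{\la,T}\|_{H^r}\lesssim\la^{r-\sigma}$ for $r\geq 0$, and its free evolution focuses at time $T-1/\mu$. The offset $1/\mu$ will guarantee that the growing mode is excited.

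\medskip
\paragraph{\bf Hypothesis (A)}
The solution $(u,v)$ with data $(u_0,v_0+\phi_{\la,T})$ belongs to $\cT_K$, and its maximal existence time equals the parameter $T$ in \eqref{eq:pulse}.
\medskip

We assume (A) from now on. By the local theory, $T$ is bounded from below uniformly in $\la$. For large $\la$, the times
\[
t_0=T-\mu^{-1},\qquad t_1=T-\la^{-1},\qquad t_2=T-\la^{-\frac32(1-\nu)}
\]
thus satisfy $0<t_0<t_1<t_2$. We define a continuous function $G$ on $[0,t_2]$ by
\begin{equation}\label{eq:G}
\begin{aligned}
&G=(\mu\tau)^{\frac23}&&\text{on }[0,t_0],\\
&G''=V_0G,\quad G(t_0)=1,\quad G'(t_0+)=0&&\text{on }[t_0,t_2].
\end{aligned}
\end{equation}
The first piece only provides room in the nonlinear estimates, while the second describes the amplification. On $[t_0,t_2]$, the function $G$ is nondecreasing and $(G'/G)'\le V_0$. Hence
\begin{equation}\label{eq:Gbound}
0\le G'/G\le C_1/\tau,\qquad1\le G\le(\mu\tau)^{-C_1}\qquad\text{on }[t_0,t_2].
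\end{equation}

\subsection{Linear evolution}

Let $m$ be the solution of
\[
\Box m=V_0(t)m,\qquad m(0)=\Re\phi_{\la,T},\qquad\partial_tm(0)=-|\na|\Im\phi_{\la,T}.
\]
Its Fourier transform is supported in $\{\la/4\le|\xi|\le\la/2\}$.

\begin{lemma}[Linear amplification]\label{Lem-m}
For large $\la$ we have
\begin{equation}\label{eq:m-up}
\|m\|_2\lesssim\la^{-\sigma}G,\qquad\big\||x|^{\frac12}\Delta^jm\big\|_2\lesssim\mu^{-\frac12}\la^{k-\sigma}G\qquad\text{on }[0,t_2],
\end{equation}
and
\begin{equation}\label{eq:m-low}
\|m(t_2)\|_2\gtrsim\la^{-\sigma-C_1\delta}G(t_2).
\end{equation}
\end{lemma}

\begin{proof}
For $\om\in[\la/4,\la/2]$, let $f(t,\om)$ solve $f''=(V_0-\om^2)f$ with the same Cauchy data at $t=0$ as $e^{-\imu\om\tau}$. Then
\begin{equation}\label{eq:mhat}
\widehat m(t,\xi)=\la^{-\sigma-\frac32}\chi(\om/\la)\Re\big(e^{\imu\om/\mu}f(t,\om)\big),\qquad\om=|\xi| .
\end{equation}
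Set $\Gamma=1$ on $[0,t_1]$ and $\Gamma=G/G(t_1)$ on $[t_1,t_2]$. We claim that
\begin{equation}\label{eq:f}
|f|\lesssim\Gamma,\qquad|\partial_\om f|\lesssim(\tau+\la^{-1}\log\la)\Gamma,\qquad|f(t_2,\om)|\gtrsim\Gamma(t_2).
\end{equation}

{\bf Step 1.} On $[0,t_1]$, the function $\tilde f=e^{\imu\om\tau}f$ satisfies
\[
\tilde f(t)=1+\int_0^t\frac{1-e^{-2\imu\om(t-t')}}{2\imu\om}(V_0\tilde f)(t')\dd t',\qquad
\tilde f'(t)=\int_0^te^{-2\imu\om(t-t')}(V_0\tilde f)(t')\dd t'.
\]
The first kernel is $O(1/\la)$, and its $\om$-derivative is $O((T-t')/\la)$. Moreover, $\int_0^{t_1}V_0\dd t\lesssim\la$ and $\int_0^{t_1}\tau V_0\dd t\lesssim\log\la$. Gronwall's lemma gives $|\tilde f|\lesssim1$ and $|\partial_\om\tilde f|\lesssim\la^{-1}\log\la$. The second formula then gives $|\tilde f'|\lesssim1/\tau$ and $|\partial_\om\tilde f'|\lesssim\log\la$. This proves the upper bounds in \eqref{eq:f} on $[0,t_1]$, together with
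\begin{equation}\label{eq:ft1}
|f'(t_1)|\lesssim\la,\qquad|\partial_\om f'(t_1)|\lesssim\log\la .
\end{equation}

{\bf Step 2.} Suppose that $g''=(V_0-\om^2)g+\Gamma q$ on $[t_1,t_2]$, and let $\varphi=g/\Gamma$. Then $(\Gamma^2\varphi')'=\Gamma^2(q-\om^2\varphi)$. Since $\Gamma$ is nondecreasing and $t_2-t_1\le1/\la$, two integrations give
\begin{equation}\label{eq:phi}
\sup|\varphi-\varphi(t_1)|\le\la^{-1}|\varphi'(t_1)|+\la^{-2}\sup|q|+\tfrac18\sup|\varphi| .
\end{equation}
By \eqref{eq:Gbound}, $|\varphi'(t_1)|\lesssim|g'(t_1)|+\la|g(t_1)|$. We apply \eqref{eq:phi} first with $g=f$ and $q=0$, and then with $g=\partial_\om f$ and $q=-2\om f/\Gamma$. In view of \eqref{eq:ft1}, this yields the upper bounds in \eqref{eq:f} on $[t_1,t_2]$.

Now take $q=0$ and the real solution with $\varphi(t_1)=1$ and $\varphi'(t_1)=0$. By \eqref{eq:phi}, $g(t_2)\ge\frac67\Gamma(t_2)$. Since $\Im(\bar ff')=\om$, we can write $g=\Re(cf)$ with a constant $c$ satisfying $|c|=|gf'-g'f|/\om$. Evaluating at $t_1$ shows that $|c|\lesssim1$. The lower bound in \eqref{eq:f} follows.

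{\bf Step 3.} Plancherel's theorem, \eqref{eq:mhat} and \eqref{eq:f} give
\[
\|m\|_2\lesssim\la^{-\sigma}\Gamma,\qquad\big\||x|\Delta^jm\big\|_2\lesssim(\tau+\mu^{-1})\la^{k-\sigma}\Gamma .
\]
As $(1+\mu\tau)^{1/2}\Gamma\lesssim G$, the Cauchy--Schwarz inequality implies \eqref{eq:m-up}. Finally, $\|m(t_2)\|_2^2$ is a constant multiple of
\[
\la^{-2\sigma-3}\int\chi(\om/\la)^2\Big(|f|^2+\Re\big(e^{2\imu\om/\mu}f^2\big)\Big)(t_2,\om)\,\om^2\dd\om .
\]
The first summand contributes at least $c\la^{-2\sigma}\Gamma(t_2)^2$. After an integration by parts, the second contributes $O(\la^{-2\sigma-\delta}\Gamma(t_2)^2\log\la)$. Since $G(t_1)\le\la^{C_1\delta}$ by \eqref{eq:Gbound}, we obtain \eqref{eq:m-low}.
\end{proof}

\section{Multilinear estimates}\label{Sec-Multi}

We measure $k$ derivatives of $n$ against the function
\[
A(t)=\la^{k-\sigma+\delta}G(t).
\]
In this section we assume (A), and we assume that
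\begin{equation}\label{eq:boot}
\|n\|_{\dot H^k}+\tau\|u\|_{\dot H^{k+2}}\le A
\end{equation}
on an interval $[0,\bar t\,]\subseteq[0,t_2]$. All estimates refer to this interval and to large $\la$.

The function $\tau^{-2/3}A$ is nondecreasing. Therefore
\begin{equation}\label{eq:A}
\la^{k-\sigma}\le(\mu\tau)^{-\frac23}A,\qquad\int_0^t\frac{A(t')}{(T-t')^2}\dd t'\le\frac{3A(t)}\tau .
\end{equation}
We introduce an effective frequency $\Lambda(t)$, and its ratio $\kappa(t)$ to the frequency of the core, by
\[
A=\tau^{-\frac13}\Lambda^k,\qquad\kappa=\tau^{\frac23}\Lambda .
\]
We have $\la^{-1/2}\le\tau^{1/3}\le1$ and $1\le G\le\la^{C_1+1}$. Thus \eqref{eq:par} implies $\la^{1-\delta}\le\Lambda\le\la^{1+\delta}$. Since $\la\tau^{2/3}\ge\la^\nu$, it follows that
\begin{equation}\label{eq:small}
\max\big\{\la^{2\delta}\kappa^{-\frac12},\ (\mu\tau^{\frac23})^{-\frac12},\ \Lambda^{\frac12}\mu^{-\frac23},\ \la^{\delta-\sigma}\big\}\le\ve,\qquad1\le\kappa\le\Lambda .
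\end{equation}

\subsection{Pointwise and product estimates}

Interpolating between \eqref{eq:typeI}, \eqref{eq:low} and \eqref{eq:boot}, we get
\begin{equation}\label{eq:interp}
\|n\|_{\dot H^r}+\tau\|u\|_{\dot H^{r+2}}\lesssim\tau^{-\frac13}\Lambda^r=\Lambda^{r-k}A,\qquad0\le r\le k .
\end{equation}
Hence \eqref{eq:Agmon} and \eqref{eq:low} give
\begin{equation}\label{eq:sup}
\|u\|_\infty\lesssim\tau^{-1},\qquad\|\na u\|_\infty\lesssim\kappa^{-\frac12}\tau^{-1}\Lambda,\qquad\|n\|_\infty\lesssim\kappa^{-\frac12}\Lambda^2 .
\end{equation}

\begin{lemma}[Wave estimates]\label{Lem-v}
We have
\begin{equation}\label{eq:v-Hr}
\|v\|_{\dot H^{1/2}}\lesssim\la^{\frac12-\sigma}+\tau^{-1},\qquad\|v\|_{\dot H^r}\lesssim\la^{r-\sigma}+\tau^{-\frac43}\Lambda^{r-1}\quad(1\le r\le k+1),
\end{equation}
and, for integers $0\le i\le k-1$,
\begin{equation}\label{eq:p-sup}
\|\na^{1+i}p\|_\infty\lesssim\ve\tau^{-1}\Lambda^{1+i}.
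\end{equation}
\end{lemma}

\begin{proof}
Write $v=v_1+v_2$ with $v_1=e^{\imu t|\na|}\phi_{\la,T}$, and split $p=p_1+p_2$ accordingly. Duhamel's formula for \eqref{eq:v} and \eqref{eq:Moser} give, for $r\in\{0,k\}$,
\[
\|v_2\|_{\dot H^{r+1}}\lesssim1+\int_0^t\|u\|_\infty\|u\|_{\dot H^{r+2}}\dd t'\lesssim\tau^{-\frac43}\Lambda^r .
\]
Here we used \eqref{eq:low} for $r=0$, and \eqref{eq:boot} and \eqref{eq:A} for $r=k$. By interpolation the bound holds for all $r\in[0,k]$. Together with $\|v_2\|_2\lesssim\tau^{-2/3}$, this proves \eqref{eq:v-Hr}. By \eqref{eq:Agmon} it also gives
\[
\|\na^{1+i}p_2\|_\infty\lesssim\tau^{-\frac43}\Lambda^{i+\frac12}=\kappa^{-\frac12}\tau^{-1}\Lambda^{1+i}.
\]

For $p_1$ we use the dispersive estimate for the wave equation. As $1+\la|\tau-\mu^{-1}|\ge\mu\tau$, it yields
\[
\|\na^{1+i}p_1\|_\infty\lesssim\frac{\la^{i-\sigma+\frac32}}{1+\la|\tau-\mu^{-1}|}\le\tau^{-1}\la^{\frac12+\delta}\la^{i-\sigma}.
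\]
The inequality $\la^{i-\sigma}\le\tau^{-1/3}\Lambda^i$ holds for $i=0$ and for $i=k$, and hence in between. The right-hand side is therefore at most $\la^{2\delta}\tau^{-4/3}\Lambda^{i+1/2}$, and \eqref{eq:small} gives \eqref{eq:p-sup}.
\end{proof}

\begin{lemma}[Boundary and source estimates]\label{Lem-S}
We have
\begin{align}
\|\psi+\Delta u\|_{\dot H^k}&\lesssim\tau^{-1}\big(\|n\|_{\dot H^k}+\ve A\big),\label{eq:bdy}\\
\|S\|_{\dot H^k}+\kappa^{-\frac12}\Lambda^k\|S\|_2&\lesssim\ve\tau^{-2}A .\label{eq:S}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:Moser}, \eqref{eq:interp} and \eqref{eq:sup},
\begin{equation}\label{eq:nu}
\|nu\|_{\dot H^k}\lesssim\tau^{-1}\big(\|n\|_{\dot H^k}+\ve A\big).
\end{equation}
Since $\tau^{-2/3}\le\Lambda$ and $\la\le\Lambda^2$, Lemma~\ref{Lem-v} shows that
\[
\|p\|_\infty\lesssim\|v\|_2^{1/2}\|v\|_{\dot H^1}^{1/2}\lesssim\Lambda^{\frac32}\le\ve\Lambda^2,\qquad
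\|p\|_{\dot H^k}\lesssim(\la^{-1}+\tau^{-1}\Lambda^{-2})A\lesssim\ve A .
\]
Thus $\|pu\|_{\dot H^k}\lesssim\ve A/\tau$, and \eqref{eq:bdy} follows.

Next, \eqref{eq:v-Hr}, \eqref{eq:A} and \eqref{eq:small} give
\begin{equation}\label{eq:vk}
\tau^{-\frac43}\Lambda^{\frac12}\|v\|_{\dot H^k}\lesssim\big(\Lambda^{\frac12}\mu^{-\frac23}+\kappa^{-\frac12}\big)\tau^{-2}A\lesssim\ve\tau^{-2}A .
\end{equation}
Since $\tau^{-1}\le\tau^{-4/3}\Lambda^{1/2}$, this and \eqref{eq:nu} control $\|nu\|_{\dot H^k}$. For the other terms of $S$ we have
\begin{align*}
\big\||u|^2u\big\|_{\dot H^k}&\lesssim\tau^{-3}\Lambda^{-2}A\le\ve\tau^{-2}A,\\
\|\na p\cdot\na u\|_{\dot H^k}&\lesssim\|v\|_{\dot H^k}\|\na u\|_\infty+\|\na p\|_\infty\|u\|_{\dot H^{k+1}}\lesssim\ve\tau^{-2}A,
\end{align*}
by \eqref{eq:interp}, \eqref{eq:sup}, \eqref{eq:p-sup} and \eqref{eq:vk}. Finally,
\[
\|S\|_2\lesssim\|n\|_2\|u\|_\infty+\|u\|_6^3+\|v\|_{\dot H^{1/2}}\|u\|_{\dot H^2}\lesssim\tau^{-\frac73}+\la^{\frac12-\sigma}\tau^{-\frac43}.
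\]
As $\kappa^{-1/2}\tau\le\Lambda^{-1/2}$, we conclude that $\kappa^{-1/2}\Lambda^k\|S\|_2\lesssim(\kappa^{-1/2}+\la^{\delta-\sigma})\tau^{-2}A$. Now \eqref{eq:S} follows from \eqref{eq:small}.
\end{proof}

\subsection{The normal form variable}

We differentiate \eqref{eq:psi} with powers of $H$. In this way, only $\partial_tn$ enters the commutator.

\begin{lemma}[Gain for the normal form]\label{Lem-psi}
We have $\|\psi\|_{\dot H^k}\lesssim\ve A/\tau$.
\end{lemma}

\begin{proof}
Let $\|f\|_{(r)}=\Lambda^r\|f\|_2+\|f\|_{\dot H^r}$. Rescaling the product estimate $H^k\cdot H^r\subseteq H^r$ and using \eqref{eq:interp}, we get
\[
\|nf\|_{(r)}\lesssim\Lambda^{\frac32-k}\|n\|_{(k)}\|f\|_{(r)}\lesssim\kappa^{-\frac12}\|f\|_{(r+2)},\qquad0\le r\le k .
\]
In particular, $\|Hf\|_{(r)}\lesssim\|f\|_{(r+2)}$. The identity $H^j-(-\Delta)^j=\sum_{i<j}(-\Delta)^inH^{j-1-i}$ then yields
\begin{equation}\label{eq:Hj}
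\big|\|H^jf\|_2-\|f\|_{\dot H^k}\big|\lesssim\kappa^{-\frac12}\|f\|_{(k)} .
\end{equation}
From \eqref{eq:low}, \eqref{eq:boot} and \eqref{eq:bdy} we already know that
\begin{equation}\label{eq:psi-rough}
\|\psi\|_{(k)}\lesssim A/\tau .
\end{equation}

By \eqref{eq:psi},
\[
(\imu\partial_t-H)H^j\psi=H^jS+\imu\sum_{i=0}^{j-1}H^i(\partial_tn)H^{j-1-i}\psi .
\]
The first term on the right is $O(\ve\tau^{-2}A)$ in $L^2$ by \eqref{eq:S} and \eqref{eq:Hj}. Since $\partial_tn=-\Delta p$, the Leibniz rule and \eqref{eq:p-sup} give
\[
\|(\partial_tn)f\|_{(2i)}\lesssim\ve\tau^{-1}\Lambda^2\|f\|_{(2i)},\qquad0\le 2i\le k-2 .
\]
The sum is thus bounded in $L^2$ by $C\ve\tau^{-1}\|\psi\|_{(k)}\lesssim\ve\tau^{-2}A$. As $H$ is self-adjoint, \eqref{eq:A} implies
\[
\|H^j\psi(t)\|_2\le\|H^j\psi(0)\|_2+C\ve A(t)/\tau .
\]
At $t=0$ we have $\|u_0\|_{\dot H^{k+2}}+\|n(0)\|_{\dot H^k}\lesssim\la^{k-\sigma}\lesssim\ve A(0)$. So \eqref{eq:bdy}, \eqref{eq:Hj} and \eqref{eq:psi-rough} show that $\|H^j\psi(0)\|_2\lesssim\ve A(0)/T\le\ve A(t)/\tau$. Applying \eqref{eq:Hj} and \eqref{eq:psi-rough} at time $t$ finishes the proof.
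\end{proof}

\subsection{The equation for the error}

\begin{lemma}\label{Lem-F}
The function $w=\Delta^j(n-m)$ satisfies
\begin{equation}\label{eq:w}
\Box w=Vw+F,\qquad\|F\|_2\lesssim\ve\tau^{-2}A .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:n},
\[
F=(V-V_0)\Delta^jm+[\Delta^j,V]n+2\Delta^j|\na u|^2-2\Delta^j\Re(\bar u\psi).
\]
For the first term, \eqref{eq:V} and \eqref{eq:m-up} give
\[
\|(V-V_0)\Delta^jm\|_2\lesssim(\mu\tau^{\frac23})^{-\frac12}\tau^{-2}A .
\]
For the next two, \eqref{eq:Moser}, \eqref{eq:interp} and \eqref{eq:sup} give
\begin{align*}
\|[\Delta^j,V]n\|_2&\lesssim\|u\|_\infty\big(\|\na u\|_\infty\|n\|_{\dot H^{k-1}}+\|u\|_{\dot H^k}\|n\|_\infty\big)\lesssim\kappa^{-\frac12}\tau^{-2}A,\\
\big\||\na u|^2\big\|_{\dot H^k}&\lesssim\|\na u\|_\infty\|u\|_{\dot H^{k+1}}\lesssim\kappa^{-\frac12}\tau^{-2}A .
\end{align*}
Moreover, \eqref{eq:psi-rough} and \eqref{eq:Agmon} imply $\|\psi\|_\infty\lesssim\kappa^{-1/2}\Lambda^2/\tau$. Lemma~\ref{Lem-psi} then shows that
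\[
\|\bar u\psi\|_{\dot H^k}\lesssim\|u\|_\infty\|\psi\|_{\dot H^k}+\|u\|_{\dot H^k}\|\psi\|_\infty\lesssim\ve\tau^{-2}A .
\]
The claim follows from \eqref{eq:small}.
\end{proof}

\section{Amplification and the instability criterion}\label{Sec-Amp}

\subsection{Nonlinear amplification}\label{Subsec-Amp}

The next lemma shows that the error grows essentially no faster than the pulse. The potential $V$ need not be largest at the origin. However, a fixed point $x$ spends only a bounded amount of self-similar time in the region $|y|\sim1$, and we exploit this with a weight.

\begin{lemma}[Error estimate]\label{Lem-w}
Assume (A), and assume \eqref{eq:boot} on $[0,\bar t\,]$. For large $\la$, we have $\|w\|_2\lesssim\ve\la^\delta A$ on this interval.
\end{lemma}

\begin{proof}
{\bf Step 1.} Let $t\le t_0$. Here $\|n-m\|_2\lesssim\mu$ by \eqref{eq:typeI} and \eqref{eq:m-up}, and $\mu^{k+1}\le\la^{k-\sigma-1}\le\ve A$ by \eqref{eq:par}. Splitting at frequency $\mu$, we get
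\begin{equation}\label{eq:split}
\|w\|_2\le\mu^{-1}\|\na w\|_2+\mu^k\|n-m\|_2\le\mu^{-1}\|\na w\|_2+C\ve A .
\end{equation}
The Cauchy data of $w$ depend only on $v_0$. The energy inequality for \eqref{eq:w} and \eqref{eq:A} therefore give
\[
\|\na_{t,x}w(t)\|_2\lesssim\frac{\ve A(t)}\tau+\int_0^t\frac{\|\na_{t,x}w(t')\|_2}{\mu(T-t')^2}\dd t'.
\]
Since $\mu\tau\ge1$ and $A/\tau$ is increasing, Gronwall's lemma and \eqref{eq:split} yield
\begin{equation}\label{eq:stage1}
\|w\|_2+\tau\|\na_{t,x}w\|_2\lesssim\ve A\qquad\text{for }t\le t_0 .
\end{equation}

{\bf Step 2.} Let $t\ge t_0$, and put $\vartheta=\delta/8$. By \eqref{eq:low} and \eqref{eq:V}, there is $R>1$, independent of $\la$, such that
\[
0\le V\le V_0+\vartheta\tau^{-2}+C_1\tau^{-2}\mathbf 1_{\{1/R\le|y|\le R\}} .
\]
Set $L=\frac32C_1^2\vartheta^{-2}$. Choose a smooth, bounded, nondecreasing function $\theta$ which vanishes on $[0,1/(2R)]$ and satisfies $r\theta'(r)\ge L$ on $[1/R,R]$. The weight $\Theta(t,x)=e^{-\theta(|y|)}$ is comparable to $1$, and
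\[
\partial_t\Theta=-\tfrac2{3\tau}|y|\theta'\Theta\le0,\qquad|\na_x\Theta|=\tau^{-\frac23}\theta'\Theta\le\tfrac12|\partial_t\Theta| .
\]
The last inequality holds because $\tau^{1/3}\le1/(6R)$ for large $\la$.

Let $e=|\na_{t,x}w|^2$. Multiplying \eqref{eq:w} by $\Theta\partial_tw$, we obtain
\[
\frac12\frac{\mathrm d}{\mathrm dt}\int\Theta e\dd x\le\frac14\int(\partial_t\Theta)e\dd x+\int\Theta\,\partial_tw\,(Vw+F)\dd x .
\]
On the annulus $\{1/R\le|y|\le R\}$ we have $\frac14\partial_t\Theta\le-\frac L{6\tau}\Theta$ and
\[
C_1\tau^{-2}|w||\partial_tw|\le\tfrac L{6\tau}|\partial_tw|^2+\vartheta^2\tau^{-3}w^2 .
\]
Define $X,Y\ge0$ by
\[
X^2=\int\Theta w^2\dd x,\qquad Y^2=\int\Theta e\dd x+\vartheta^2\tau^{-2}X^2 .
\]
Then $\frac12(X^2)'\le XY$, and the preceding inequalities give
\[
\tfrac12(Y^2)'\le\big(V_0+(\vartheta+\vartheta^2)\tau^{-2}\big)XY+2\vartheta^2\tau^{-3}X^2+\|F\|_2Y .
\]
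Using $\vartheta X\le\tau Y$, we find that almost everywhere
\begin{equation}\label{eq:XY}
X'\le Y,\qquad Y'\le\big(V_0+\tfrac\delta2\tau^{-2}\big)X+C\ve\tau^{-2}A .
\end{equation}

Let $\bar X=C'\ve(\mu\tau)^{-\delta}A$. By \eqref{eq:G} and $G'\ge0$,
\[
\bar X'\ge\delta\tau^{-1}\bar X,\qquad\bar X''\ge(V_0+\delta\tau^{-2})\bar X .
\]
For a large constant $C'$, the pair $(\bar X,\bar X')$ is thus a supersolution of \eqref{eq:XY}. By \eqref{eq:stage1}, it dominates $(X,Y)$ at $t_0$. The coefficients in \eqref{eq:XY} are nonnegative, so $X\le\bar X$ for $t\ge t_0$. Since $\mu\tau\ge\la^{-1}$, the lemma follows.
\end{proof}

\begin{proposition}[Nonlinear amplification]\label{Prop-Amp}
If $\la$ is sufficiently large and (A) holds, then
\[
\|n(t_2)\|_2\ge\la^{-\sigma-\nu}G(t_2).
\]
\end{proposition}

\begin{proof}
For large $\la$, \eqref{eq:boot} holds with strict inequality at $t=0$. As long as it holds, \eqref{eq:m-up} and Lemma~\ref{Lem-w} give
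\[
\|n\|_{\dot H^k}\le\la^k\|m\|_2+\|w\|_2\lesssim\la^{-\delta}A .
\]
By \eqref{eq:bdy} and Lemma~\ref{Lem-psi}, also $\tau\|u\|_{\dot H^{k+2}}\lesssim\la^{-\delta}A$. The constants do not depend on $\bar t$. By continuity, \eqref{eq:boot} therefore holds on all of $[0,t_2]$.

Restricting $\widehat n$ to $\{|\xi|\ge\la/4\}$, and using \eqref{eq:m-low} and Lemma~\ref{Lem-w}, we get
\[
\|n(t_2)\|_2\ge\|m(t_2)\|_2-(\la/4)^{-k}\|w(t_2)\|_2\ge\big(c\la^{-C_1\delta}-C\ve\la^{2\delta}\big)\la^{-\sigma}G(t_2).
\]
By \eqref{eq:par}, the bracket exceeds $\la^{-\nu}$ for large $\la$.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm-Crit}}

Let $K$ be given by Lemma~\ref{Lem-TK}. Since $a>(1+\ell)(1+2\ell)$, we can choose $\beta$, $\beta_1$, $\sigma$ and $\nu$ such that
\begin{equation}\label{eq:choice}
\begin{gathered}
1+2\ell<\beta<\beta_1,\qquad\beta_1(\beta_1+1)<2a,\qquad\sigma>\ell,\qquad0<\nu\le\min\{\sigma,\tfrac14\},\\
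\alpha:=\tfrac\beta2(1-3\nu)-\tfrac12-\sigma-\nu>0 .
\end{gathered}
\end{equation}
Let $\cF_h$ be the set of data in $\cH^\ell$ whose solutions belong to $\cT_K$ and satisfy $I_h(s)\ge a$ for all $s\ge-\log T$. We show in three steps that $\cF_h$ is nowhere dense for small $h$, and conclude in a fourth.

\medskip
{\bf Step 1.} \emph{The set $\cF_h$ is closed, and $T$ is continuous on it.}
Let $z_i\in\cF_h$ converge to $z$, and pass to a subsequence along which $T(z_i)\to T'$. Lower semicontinuity gives $T(z)\le T'$. If $T(z)<T'$, then \eqref{eq:typeI} for $z_i$ and continuous dependence would bound the solution with data $z$ in $\cH^0$ on $[0,T(z))$. This is impossible, so $T(z)=T'$. By continuous dependence, both conditions defining $\cF_h$ now pass to the limit.

\medskip
{\bf Step 2.} \emph{Aiming the pulse.}
Suppose that $\cF_h$ contains a ball. We may assume that its centre $(u_0,v_0)$ is smooth, and we use the setting of Section~\ref{Sec-Pulse} for these data. Since $\sigma>\ell$, for large $\la$ the data $(u_0,v_0+\phi_{\la,T'})$ lie in the ball for all $T'\in[0,1]$. They depend continuously on $T'$. By Step~1,
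\[
T'\longmapsto T(u_0,v_0+\phi_{\la,T'})
\]
is a continuous map of $[0,1]$ into itself, so it has a fixed point. Thus, for every large $\la$, there is a solution with data in $\cF_h$ which satisfies (A).

\medskip
{\bf Step 3.} \emph{Growth of $G$.}
For this solution, regard $g=\tau G'/G$ on $[t_0,t_2]$ as a function of $s$. It starts at $0$, is nonnegative, and solves
\[
\partial_sg=2|U(s,0)|^2-g-g^2 .
\]
For large $\la$ we have $\|u_0\|_{\dot H^2}\le\tau^{-4/3}$ on this interval. Proposition~\ref{Prop-H2} then bounds $\|U(s)\|_{H^2}$ by a constant depending \emph{only on $K$}. The same is therefore true of $g$ and $|\partial_sg|$. From \eqref{eq:Agmon} and $I_h\ge a$ we obtain, with $C_2=C_2(K)$,
\[
|\partial_sg|\le C_2,\qquad g(s+h)-g(s)\ge h\big(2a-g(s)-g(s)^2-C_2h^{\frac12}\big).
\]
Choose $h_0\in(0,1]$, depending only on $K$, $a$, $\beta$ and $\beta_1$, such that
\[
2C_2h_0^{1/2}\le2a-\beta_1(\beta_1+1),\qquad2C_2h_0\le\beta_1-\beta .
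\]
Let $h\le h_0$, and follow $g$ in steps of length $h$. A step starting below $\beta_1$ increases $g$ by at least a fixed multiple of $h$. A step starting at or above $\beta_1$ ends at or above $\beta_1-C_2h$. Hence $g\ge\beta$ at all times after a number of steps which is bounded independently of $\la$. As $\partial_s\log G=g$, we conclude that
\[
G(t_2)\gtrsim\big(\mu(T-t_2)\big)^{-\beta}\ge\la^{\frac\beta2(1-3\nu)}.
\]
Now \eqref{eq:typeI} and Proposition~\ref{Prop-Amp} give
\[
K\ge(T-t_2)^{\frac13}\|n(t_2)\|_2\ge\la^{-\frac12-\sigma-\nu}G(t_2)\gtrsim\la^\alpha .
\]
By \eqref{eq:choice}, this is false for large $\la$. Hence $\cF_h$ is nowhere dense.

\medskip
{\bf Step 4.} \emph{Conclusion.}
For $t'\ge0$, the flow map $\Phi_{t'}$ is a homeomorphism from the open set $\{T>t'\}$ onto an open subset of $\cH^\ell$. So $\Phi_{t'}^{-1}(\cF_h)$ is nowhere dense. By Lemma~\ref{Lem-TK}, the set in Theorem~\ref{Thm-Crit} is contained in the union of these sets over all rational $t'\ge0$. It is therefore meagre.
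\hfill$\square$

\section{Instability of self-similar profiles}\label{Sec-Prof}

It remains to bound the central intensity from below. We use only the convergence of the density.

\begin{proposition}[Central intensity of a profile]\label{Prop-Int}
Let $N_*$ be a profile and $a<14/9$. There exists $h_1\in(0,1]$ with the following property. Let $K\ge1$, let $(u_i,v_i)\in\cT_K$ have blow-up times $T_i$, and let $s_i\ge-\log T_i$ tend to infinity. Suppose that
\begin{equation}\label{eq:weak}
\sup_{0\le s\le1}\big|\langle N_i(s_i+s)-N_*,f\rangle\big|\longrightarrow0\qquad\text{for all }f\in L^2 .
\end{equation}
Then the corresponding central intensities satisfy $\liminf_{i\to\infty}I_h^{(i)}(s_i)>a$ for every $h\in(0,h_1]$.
\end{proposition}

\begin{proof}
Fix $h\in(0,1]$. In the variables \eqref{eq:ssvar}, the system reads
\begin{align}
\imu e^{-s/3}\big(\partial_s+1+\tfrac23D\big)U&=(-\Delta+N)U,\label{eq:U}\\
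\big(\partial_s+\tfrac73+\tfrac23D\big)\big(\partial_s+\tfrac43+\tfrac23D\big)N&=e^{-2s/3}\Delta N+\Delta|U|^2 .\label{eq:N}
\end{align}
By \eqref{eq:typeI}, the functions $U_i(s)$ and $N_i(s)$ are uniformly bounded in $H^1$ and $L^2$, respectively.

\medskip
{\bf Step 1.} \emph{Only bound states survive averaging.}
This is a variant of the RAGE argument. With $\langle\cdot,\cdot\rangle$ linear in the first entry, consider the nonnegative operators
\[
\gamma_ig=\frac1h\int_{s_i}^{s_i+h}\langle g,U_i\rangle U_i\dd s .
\]
The operators $\langle\na\rangle\gamma_i\langle\na\rangle$ are bounded in the trace class. Along a subsequence, they converge weak-$*$ to $\langle\na\rangle\gamma\langle\na\rangle$, where $\gamma\ge0$ and the range of $\gamma$ consists of radial functions. For $f\in C_c^\infty$, the operator $\langle\na\rangle^{-1}f\langle\na\rangle^{-1}$ is compact. Hence
\begin{equation}\label{eq:rho}
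\frac1h\int_{s_i}^{s_i+h}|U_i|^2\dd s\rightharpoonup\rho
\end{equation}
in distributions, where $\rho\in L^1$ is the density of $\gamma$. The left-hand side is bounded in $L^2$, so the convergence also holds weakly in $L^2$.

Let $H_*=-\Delta+N_*$ and $f,g\in C_c^\infty$. By \eqref{eq:weak} and Rellich's theorem, $(N_i-N_*)f\to0$ in $H^{-1}$, uniformly on $[s_i,s_i+1]$. The same holds for $g$. Thus \eqref{eq:U} gives
\[
\imu\partial_s\big(e^{-s/3}\langle U_i,f\rangle\langle g,U_i\rangle\big)=\langle U_i,H_*f\rangle\langle g,U_i\rangle-\langle U_i,f\rangle\langle H_*g,U_i\rangle+o(1).
\]
Integrating in $s$ and passing to the limit, we get $\langle\gamma g,H_*f\rangle=\langle\gamma H_*g,f\rangle$. Since $C_c^\infty$ is a core for $H_*$, the operator $\gamma$ commutes with $H_*$. Its eigenspaces for non-zero eigenvalues are finite dimensional, so $H_*$ can be diagonalized on each of them. We obtain
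\[
\rho=\sum_\iota c_\iota|f_\iota|^2,\qquad c_\iota>0,\qquad\sum_\iota c_\iota<\infty,\qquad H_*f_\iota=E_\iota f_\iota,
\]
with orthonormal radial functions $f_\iota$.

As $N_*\in L^2(\R^3)$ is radial, $\int_1^\infty|N_*(r)|\dd r<\infty$. For a positive energy, every non-zero solution of the radial eigenvalue equation is therefore of the form $r^{-1}(c_+e^{\imu\om r}+c_-e^{-\imu\om r}+o(1))$ with $(c_+,c_-)\neq(0,0)$. Such a function is not in $L^2$. Hence $-\|N_*\|_\infty\le E_\iota\le0$, and the $f_\iota$ are uniformly bounded in $H^2$. It follows that $\rho\in H^2$ is continuous and that
\begin{equation}\label{eq:sub}
\Delta\rho=2N_*\rho+2\sum_\iota c_\iota\big(|\na f_\iota|^2-E_\iota|f_\iota|^2\big)\ge2N_*\rho .
\end{equation}

\medskip
{\bf Step 2.} \emph{Identification of $\rho$.}
By \eqref{eq:N} and \eqref{eq:weak}, $\Delta|U_i(s_i+\cdot)|^2$ converges to $\frac49(D+2)(D+\frac72)N_*$ in distributions on $(0,1)\times\R^3$. Its pairing with a spatial test function is bounded uniformly in $s$ and $i$, so we may average over $(0,h)$. This gives
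\begin{equation}\label{eq:rhoN}
\Delta\rho=\tfrac49(D+2)(D+\tfrac72)N_* .
\end{equation}
Thus $\rho\in L^1$ is determined by $N_*$. It does not depend on $h$ or on the sequence, and \eqref{eq:rho} holds without passing to a subsequence.

If $\rho=0$, then on $\{r>0\}$ the function $N_*$ is a combination of $r^{-2}$ and $r^{-7/2}$. This is impossible for a profile. So there is at least one eigenfunction $f_\iota$, and $\int N_*|f_\iota|^2\dd y=E_\iota-\|\na f_\iota\|_2^2<0$. By \eqref{eq:rhoN}, $N_*\in H^2_{\rm loc}(0,\infty)$ as a function of $r$. We conclude that $N_*(r_0)<0$ for some $r_0>0$.

\medskip
{\bf Step 3.} \emph{We have $\rho(0)\ge14/9$.}
For $\zeta\in\R$, put
\[
Z(\zeta)=e^{11\zeta/4}N_*(e^\zeta),\qquad q(\zeta)=\tfrac9{16}+\tfrac92\rho(e^\zeta).
\]
Since $(D+2)(D+\frac72)=(D+\frac{11}4)^2-\frac9{16}$, the relations \eqref{eq:sub} and \eqref{eq:rhoN} say that $Z''\ge qZ$.

Let $\zeta_0=\log r_0$, and let $Q$ solve $Q''=qQ$ with $Q(\zeta_0)=0$ and $Q'(\zeta_0)=-1$. As $q>0$, we have $Q>0$ on $(-\infty,\zeta_0)$. The Wronskian $W=Z'Q-ZQ'$ is therefore nondecreasing there, so that
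\begin{equation}\label{eq:W}
W(\zeta)\le W(\zeta_0)=Z(\zeta_0)<0,\qquad\zeta\le\zeta_0 .
\end{equation}
Suppose that $\rho(0)<14/9$. Then $q\le b^2$ near $-\infty$ for some $0<b<11/4$, and so $|Q|+|Q'|\lesssim e^{-b\zeta}$ there. On the other hand, $|Z|\lesssim e^{11\zeta/4}$ because $N_*$ is bounded. By the mean value theorem, $Z'$ obeys the same bound along a sequence $\zeta\to-\infty$. Along this sequence $W\to0$, which contradicts \eqref{eq:W}.

\medskip
By \eqref{eq:rho}, $I_h^{(i)}(s_i)$ converges to the mean of $\rho$ over $B_h$. Since $\rho$ is continuous and $\rho(0)>a$, this mean exceeds $a$ for all $h\le h_1$, where $h_1$ depends only on $N_*$ and $a$. If no sequence satisfies the hypothesis, we take $h_1=1$.
\end{proof}

For the two remaining proofs we fix $a$ with $(1+\ell)(1+2\ell)<a<14/9$. This is possible because $\ell<1/6$.

\medskip
\paragraph{\bf Proof of Theorem~\ref{Thm-Inst}}
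We may assume that $K_0\ge\|N_*\|_2+1$. Let $h=\min\{h_0,h_1\}$, with $h_0$ from Theorem~\ref{Thm-Crit} and $h_1$ from Proposition~\ref{Prop-Int}. By Theorem~\ref{Thm-Crit}, it suffices to find $\eta\in(0,1]$ such that \eqref{eq:close} implies $\liminf_{s\to\infty}I_h(s)>a$.

Suppose that there is no such $\eta$. Then, for each $i\ge1$, some solution satisfies \eqref{eq:close} with $\eta=1/i$ as well as $\liminf_{s\to\infty}I_h(s)\le a$. By Lemma~\ref{Lem-TK}, suitable time translates of all these solutions belong to one class $\cT_K$. We can then choose $s_i\ge\max\{i,-\log T_i\}$ with
\[
\sup_{s\ge s_i}\|N_i(s)-N_*\|_2\le2/i,\qquad I_h^{(i)}(s_i)\le a+1/i .
\]
This contradicts Proposition~\ref{Prop-Int}.
\hfill$\square$

\medskip
\paragraph{\bf Proof of Theorem~\ref{Thm-Gen}}
Consider a solution which collapses self-similarly. By the uniform boundedness principle, there is an integer $K_0\ge\|u(0)\|_2$ with $\limsup_{s\to\infty}\|N(s)\|_2\le K_0$. By Lemma~\ref{Lem-TK}, a time translate of the solution belongs to some class $\cT_K$. It satisfies \eqref{eq:weak} along every sequence $s_i\to\infty$. Proposition~\ref{Prop-Int} therefore gives $\liminf_{s\to\infty}I_h(s)>a$ for all small $h$.

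Hence the data belong to the meagre set of Theorem~\ref{Thm-Crit} for some integer $K_0$ and some rational $h\le h_0(K_0)$. There are countably many such sets, and so their union is meagre.
\hfill$\square$

\begin{thebibliography}{99}

\bibitem{BC96} J.~Bourgain and J.~Colliander, On wellposedness of the Zakharov system, \emph{Internat. Math. Res. Notices} (1996), 515--546.

\bibitem{BZS75} O.~B. Budneva, V.~E. Zakharov and V.~S. Synakh, Certain models for wave collapse, \emph{Sov. J. Plasma Phys.} 1 (1975), 335--338.

\bibitem{CCS19} Y.~Cher, M.~Czubak and C.~Sulem, Blowing up solutions to the Zakharov system for Langmuir waves, arXiv:1907.00926.

\bibitem{Ch99} D.~Christodoulou, The instability of naked singularities in the gravitational collapse of a scalar field, \emph{Ann. of Math.} 149 (1999), 183--217.

\bibitem{GLM26} T.-E. Ghoul, J.~Liu and N.~Masmoudi, Asymptotic stability of self-similar blow-up for the two-dimensional Zakharov system, arXiv:2611.16731.

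\bibitem{GTV97} J.~Ginibre, Y.~Tsutsumi and G.~Velo, On the Cauchy problem for the Zakharov system, \emph{J. Funct. Anal.} 151 (1997), 384--436.

\bibitem{GM94} L.~Glangetas and F.~Merle, Existence of self-similar blow-up solutions for Zakharov equation in dimension two. I, \emph{Comm. Math. Phys.} 160 (1994), 173--215.

\bibitem{GN14} Z.~Guo and K.~Nakanishi, Small energy scattering for the Zakharov system with radial symmetry, \emph{Int. Math. Res. Not.} (2014), 2327--2342.

\bibitem{GNW13} Z.~Guo, K.~Nakanishi and S.~Wang, Global dynamics below the ground state energy for the Zakharov system in the 3D radial case, \emph{Adv. Math.} 238 (2013), 412--441.

\bibitem{HRSZ} S.~Herr, M.~R\"ockner, M.~Spitz and D.~Zhang, The three dimensional stochastic Zakharov system, arXiv preprint, 2023.

\bibitem{KS24} J.~Krieger and T.~Schmid, Finite time blow up for the energy critical Zakharov system I: approximate solutions, arXiv:2407.19971; II: exact solutions, preprint, 2024.

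\bibitem{LPSSW92} M.~Landman, G.~C. Papanicolaou, C.~Sulem, P.-L. Sulem and X.~P. Wang, Stability of isotropic self-similar dynamics for scalar-wave collapse, \emph{Phys. Rev. A} 46 (1992), 7869--7876.

\bibitem{L26} J.~Liu, Finite-time blow-up for radial negative-energy solutions of the Zakharov system in two and three dimensions, arXiv:2611.38976.

\bibitem{Ma01} V.~Masselin, Existence of a solution for a system related to the singularity for the 3D Zakharov system, \emph{Adv. Differential Equations} 6 (2001), 1153--1172.

\bibitem{M96} F.~Merle, Blow-up results of viriel type for Zakharov equations, \emph{Comm. Math. Phys.} 175 (1996), 433--455.

\bibitem{Sa22} A.~Sanwal, Local well-posedness for the Zakharov system in dimension $d\le3$, \emph{Discrete Contin. Dyn. Syst.} 42 (2022), 1067--1103.

\bibitem{S85} J.~Shatah, Normal forms and quadratic nonlinear Klein--Gordon equations, \emph{Comm. Pure Appl. Math.} 38 (1985), 685--696.

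\bibitem{Y26} Y.~Yin, Smooth asymptotically self-similar blow up for the scalar Zakharov system in dimension 3, arXiv:2611.12052.

\bibitem{Z72} V.~E. Zakharov, Collapse of Langmuir waves, \emph{Sov. Phys. JETP} 35 (1972), 908--914.

\bibitem{ZS81} V.~E. Zakharov and L.~N. Shur, Self-similar regimes of wave collapse, \emph{Sov. Phys. JETP} 54 (1981), 1064.

\end{thebibliography}

\end{document}
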